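# A short proof of the Geelen–Nelson theorem on the densest matroids in exponentially dense classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geelen and Nelson determined the eventual form of the growth rate function of every exponentially dense minor-closed class of matroids. They also showed that the extremal matroids of large rank are projections of projective geometries. We give a short proof of their theorem. It uses elementary counting, textbook matroid theory and two classical theorems of projective geometry. It needs no Ramsey theory and no connectivity reduction.

## 1. Introduction

We follow the notation of Oxley [11] and write $\varepsilon(M)$ for the number of points of a matroid $M$. The *growth rate function* of a minor-closed class $\mathcal M$ is
$$h(n)=\max\{\varepsilon(M): M\in\mathcal M,\ r(M)\le n\}.$$
Fix a prime power $q$, and put $\mathbb F=\mathrm{GF}(q)$ and $[m]=\frac{q^m-1}{q-1}$.

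The Growth Rate Theorem of Geelen, Kabell, Kung and Whittle [3, 4] says that if $\mathcal M$ omits some rank-2 uniform matroid, then $h$ is at most linear, quadratic, or exponential. In the last case there is a prime power $q$ such that $\mathcal M$ contains all $\mathrm{GF}(q)$-representable matroids and $[n]\le h(n)\le\alpha q^n$ for a constant $\alpha$. Such a class is *base-$q$ exponentially dense*.

A *$k$-element projection* of a matroid $G$ is a matroid $\widehat G/K$, where $\widehat G\setminus K=G$ and $K$ is a $k$-element set that is independent and coindependent in $\widehat G$.

**Theorem 1** (Geelen and Nelson [8, Theorem 1.2]). *Let $\mathcal M$ be a base-$q$ exponentially dense minor-closed class of matroids. There are integers $k\ge0$ and $0\le d\le\frac{q^{2k}-1}{q^2-1}$ such that*
$$h(n)=\frac{q^{n+k}-1}{q-1}-qd$$
*for all sufficiently large $n$. Moreover, every $M\in\mathcal M$ of sufficiently large rank $n$ with $\varepsilon(M)=h(n)$ is, up to simplification, a $k$-element projection of $\mathrm{PG}(n+k-1,q)$.*

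### Previous work

Special cases were proved in [5, 6, 10]. The only proof of the full theorem that I know of is the original one [8]. It relies on the density Hales–Jewett theorem for matroids [7], which in turn rests on a density theorem of Furstenberg and Katznelson and on [3]. It also uses a reduction to weakly round matroids, the theory of stacks, a sunflower lemma for flats, a four-parameter lexicographic optimisation over minors, and a recognition lemma that builds a projection one dimension at a time.

### What is new

The new contribution is a proof of Theorem 1 that uses none of this machinery. Of the hypotheses we use only that $\mathcal M$ is minor-closed and that $[n]\le h(n)\le\alpha q^n$. We work directly in a nearly extremal matroid $M$, in four steps.

1. One double count shows that a few random points of $M$ almost always span a projective geometry (Section 3).
2. These small geometries combine into one vector space $V$, whose projective points correspond to almost all points of $M$ (Section 4).
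3. Every point of $M$ determines a nonzero subspace of $V$, and these subspaces meet pairwise trivially (Section 5).
4. If these subspaces cover $V$, then $M$ is a projection. Otherwise, contracting a suitable point strictly reduces the number of missing points (Section 6).

The paper [8] also contains a separate theorem on computing $k$ and $d$ for certain classes. We do not treat that theorem.

### Facts we cite

Write $P(Y)$ for the projective geometry whose points are the one-dimensional subspaces $\langle y\rangle$ of an $\mathbb F$-vector space $Y$.

**(VY)** *A finite projective space of dimension $t-1\ge3$ with $q+1$ points on each line is isomorphic to $\mathrm{PG}(t-1,q)$.* This is the Veblen–Young theorem, combined with Wedderburn's theorem; see [1, Chapter 3].

**(FT)** *If $\dim Y\ge3$, then every isomorphism $P(Y)\to P(Y')$ is induced by a semilinear bijection, which is unique up to a scalar factor.* This is the fundamental theorem of projective geometry; see [1, Chapter 3].

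**(Q)** *If $G$ and $G'$ are matroids on the same ground set and every flat of $G'$ is a flat of $G$, then $G'$ is an $(r(G)-r(G'))$-element projection of $G$.* See [11, Section 7.3].

## 2. Reduction to a single contraction

Fix $\mathcal M$ as in Theorem 1, and an integer $c\ge0$ such that $h(n)<q^{n+c}$ for all $n$. Put
$$\lambda=\limsup_{n\to\infty}h(n)/q^n,$$
so that $\frac1{q-1}\le\lambda<\infty$.

A *dense sequence* is a sequence of simple matroids $M\in\mathcal M$ such that, writing $E=E(M)$, $N=|E|$ and $n=r(M)$, we have
$$n\to\infty\qquad\text{and}\qquad N/q^n\to\lambda .$$
Dense sequences exist. Indeed, take simple matroids attaining $h(n)$ for a sequence of values of $n$ along which $h(n)/q^n\to\lambda$. They eventually have rank exactly $n$, because $h(n-1)\le(\lambda/q+o(1))q^n$.

**Proposition 2.** *There is an integer $k\ge0$ with $\lambda=q^k/(q-1)$. Put $D(M')=[r(M')+k]-\varepsilon(M')$ for any matroid $M'$, and let $C=[3c+3]$. All but finitely many terms $M$ of any dense sequence satisfy $D(M)\ge0$ and have an element $e$ such that:*

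1. *$D(M/e)\le\min\{D(M),\ C+D(M)/(2q)\}$;*
2. *if $D(M/e)=D(M)$, then $M$ is, up to simplification, a $k$-element projection of $\mathrm{PG}(n+k-1,q)$, and $D(M)=qd$ for an integer $0\le d\le\frac{q^{2k}-1}{q^2-1}$.*

*Proof of Theorem 1 from Proposition 2.* Put $\Delta(n)=[n+k]-h(n)$. There are $\delta>0$ and $n_0$ with the following property: if $n\ge n_0$ and $\Delta(n)\le\delta q^n$, then every simple matroid attaining $h(n)$ has rank $n$ and satisfies the conclusions of Proposition 2. Otherwise, counterexamples with $\delta\to0$ and $n\to\infty$ would give a dense sequence violating the proposition. Enlarge $n_0$ so that $C\le\delta q^{n_0-1}/2$.

Suppose that $n\ge n_0$ and $\Delta(n)\le\delta q^n$, and let $M$ be a simple matroid attaining $h(n)$. Then $D(M)=\Delta(n)$, so
$$\Delta(n-1)\le D(M/e)\le\min\{\Delta(n),\ C+\Delta(n)/(2q)\}.\tag{1}$$
In particular, $\Delta(n-1)\le\delta q^{n-1}$. By the definition of $\lambda$, the inequality $\Delta(n)\le\delta q^n$ holds for infinitely many $n$. By downward induction, both this inequality and (1) hold for all $n\ge n_0$.

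Iterating (1) gives $\Delta(n)\le 2C+\delta q^{n+t}/(2q)^t$ for all $t$, so $\Delta(n)\le2C$. The integers $\Delta(n)$, $n\ge n_0$, are thus nondecreasing and bounded, and hence eventually constant. So for all large $n$, (1) forces $D(M/e)=D(M)$ for every simple $M$ attaining $h(n)$. Part 2 of the proposition now gives the theorem. ∎

### Conventions

The rest of the paper proves Proposition 2. Fix a dense sequence. Asymptotic notation refers to this sequence, and assertions are made for all but finitely many of its terms $M$. "Almost all" means a proportion $1-o(1)$. All estimates are uniform in the objects chosen for a given $M$, such as points, vectors and sets of bounded rank.

We write $\mathrm{cl}(A,B,x)$ for $\mathrm{cl}_M(A\cup B\cup\{x\})$, and so on. We use three simple facts.

**(F1)** A flat of rank $j$ has fewer than $q^{j+c}$ points. In particular, almost all tuples of points of any fixed length are independent.

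**(F2)** If $r(A)=j$ is fixed, then $\varepsilon(M/A)\le h(n-j)\le(q^{-j}+o(1))N$.

**(F3)** If $A$ and $B$ are skew in $M/J$ and $x\notin\mathrm{cl}(J,A,B)$, then
$$\mathrm{cl}(J,A,x)\cap\mathrm{cl}(J,B,x)=\mathrm{cl}(J,x).$$

Here two sets are *skew* if the rank of their union is the sum of their ranks. Fact (F3) holds because, by submodularity, the intersection has rank at most $r(J)+1$.

## 3. Random points span projective geometries

**Lemma 3.** *For fixed $t\ge4$, almost all $t$-tuples of points span a flat isomorphic to $\mathrm{PG}(t-1,q)$.*

*Proof.* For $j\ge1$, $A\in E^j$ and $x\in E$, let $\Pi(A,x)=\mathrm{cl}(A,x)\setminus\mathrm{cl}(A)$ if the tuple $(A,x)$ is independent. This is the parallel class of $x$ in $M/A$. Otherwise let $\Pi(A,x)=\varnothing$. Let $\mu_j$ be the mean of $|\Pi(A,x)|$. By (F1), all these sets have size less than $q^{j+c+1}$.

Let $A,B\in E^j$ with $(A,B)$ independent. Suppose that $x\notin\mathrm{cl}(A,B)$, $y\in\Pi(A,x)$ and $z\in\Pi(B,x)$. Then $z\in\Pi((A,B),y)$. Moreover, $y$ and $z$ determine $x$, since by (F3)
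$$\mathrm{cl}(A,y)\cap\mathrm{cl}(B,z)=\mathrm{cl}(A,x)\cap\mathrm{cl}(B,x)=\{x\}.$$
Therefore
$$\sum_{x\notin\mathrm{cl}(A,B)}|\Pi(A,x)|\,|\Pi(B,x)|\le\sum_{y\in E}|\Pi((A,B),y)|.$$
Divide by $N$ and average over $A$ and $B$. Dependent tuples contribute $o(1)$, so
$$\mu_j^2\le\mathbb E_x\big(\mathbb E_A|\Pi(A,x)|\big)^2\le\mu_{2j}+o(1).$$
Hence the numbers $\nu_j=\limsup\mu_j/q^j$ satisfy $\nu_j^2\le\nu_{2j}$. They are all at most $q^{c+1}$, so repeated squaring gives $\nu_j\le1$ for every $j$.

Now let $a=|\Pi(A,x)|$, where $(A,x)$ is a uniformly random independent $(j+1)$-tuple. We have just shown that $\mathbb E\,a\le q^j+o(1)$. For each independent $A$,
$$\sum_{x\notin\mathrm{cl}(A)}|\Pi(A,x)|^{-1}=\varepsilon(M/A),$$
so (F2) gives $\mathbb E\,a^{-1}\le q^{-j}+o(1)$. Thus
$$\mathbb E\,\frac{(a-q^j)^2}{a}=\mathbb E\,a-2q^j+q^{2j}\,\mathbb E\,a^{-1}\le o(1).$$
Since $a$ is a bounded positive integer, $a=q^j$ with probability $1-o(1)$.

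It follows that almost every tuple $(x_1,\dots,x_t)$ is *regular*, meaning that it is independent and $|\mathrm{cl}(x_1,\dots,x_j)|=[j]$ for all $j\le t$. So only $o(N^t)$ flats of rank $t$ have an irregular ordered basis. Each of them contains $O(1)$ tuples of length $t$, by (F1). Hence almost every $t$-tuple spans a rank-$t$ flat $F$ in which every rank-$j$ flat has exactly $[j]$ points, for all $j$.

In such an $F$, lines have $q+1$ points and planes have $q^2+q+1$ points, so coplanar lines meet. The points and lines of $F$ therefore form a projective space. Each rank-$j$ flat is a subspace with $[j]$ points, so it has dimension $j-1$. Thus $M|F$ is the matroid of this projective space, and (VY) applies. ∎

## 4. A vector space

The next proof recovers a group from an operation that is associative almost everywhere, by composing translations. The idea goes back to Weil's group chunk theorem [12]. A finite statement of this kind is due to Levi; see the introduction of [9]. We prove what we need directly.

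**Lemma 4.** *There are a finite $\mathbb F$-vector space $V$, a set $S\subseteq V\setminus\{0\}$ closed under multiplication by $\mathbb F^\times$, and a map $\varphi:S\to E$ such that:*

*(i) $|S|=(1-o(1))|V|=(q-1-o(1))N$, and $\varphi(x)=\varphi(y)$ if and only if $\langle x\rangle=\langle y\rangle$;*

*(ii) for every $x\in S$, almost all $z\in V$ satisfy $z,\,x+z\in S$ and $\varphi(x+z)\in\mathrm{cl}(\varphi(x),\varphi(z))$.*

*Proof.* **Local coordinates.** By Lemma 3 with $t=6$ and averaging, there is a plane $W$ such that almost all triples of points span, together with $W$, a flat isomorphic to $\mathrm{PG}(5,q)$. Fix an isomorphism $\omega:P(\mathbb F^3)\to M|W$.

Call a flat $F$ *projective* if $W\subseteq F$ and $M|F$ is a projective geometry over $\mathbb F$. A *chart* of $F$ is a vector space $Y_F\supseteq\mathbb F^3$ together with an isomorphism $P(Y_F)\to M|F$ that extends $\omega$.

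Charts exist by (FT): in any coordinates for $F$, the map $\omega$ is induced by a semilinear injection, which extends to a semilinear bijection from $\mathbb F^{r(F)}$. Any two charts of $F$ differ by a unique linear isomorphism that fixes $\mathbb F^3$ pointwise. Indeed, they differ by a semilinear bijection, unique up to a scalar. This bijection fixes every point of $P(\mathbb F^3)$, so it acts as a scalar on $\mathbb F^3$ and is therefore linear.

Fix a chart for each projective flat. By uniqueness, $Y_F$ is canonically a subspace of $Y_{F'}$ whenever $F\subseteq F'$, and these inclusions are compatible with each other.

Let $X$ be the disjoint union of the sets $Y_F\setminus\mathbb F^3$ over all projective flats $F$ of rank 4. For $x\in X$, let $\varphi(x)$ be the point of $M$ that $x$ represents. The nonempty fibres of $\varphi$ are the orbits of $\mathbb F^\times$, and $|X|=(q-1-o(1))N$. For every projective flat $F$, the canonical inclusions identify $Y_F\setminus\mathbb F^3$ with $\varphi^{-1}(F)$.

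Call a tuple of elements of $X$ *good* if its entries lie in a common $Y_F$ and are linearly independent modulo $\mathbb F^3$. A nontrivial linear combination of a good tuple is an element of $X$, and it does not depend on the choice of $F$. We write $x\oplus y$ for the sum of a good pair.

By the choice of $W$, the proportion $\eta$ of triples in $X^3$ that are not good is $o(1)$. Let $S$ be the set of $x\in X$ such that $(x,y,z)$ is good for all but at most $\sqrt\eta\,|X|^2$ pairs $(y,z)$. Then $S$ is closed under $\mathbb F^\times$, and $|S|\ge(1-\sqrt\eta)|X|$.

**Translations.** For $x\in S$, define $\tau_x(z)=x\oplus z$ if $(x,z)$ is good, and $\tau_x(z)=z$ otherwise. This is a permutation of $X$ with inverse $\tau_{-x}$. A *word* is a product of at most six such translations. Write $f\approx g$ if the permutations $f$ and $g$ agree on almost all of $X$. This relation is preserved by composition and inversion.

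Every word $f$ satisfies
$$f(y\oplus z)=f(y)\oplus z\quad\text{for almost all }(y,z)\in X^2.\tag{2}$$
For $f=\tau_x$, this holds whenever $(x,y,z)$ is good. It passes from $f$ and $g$ to $fg$, because $(y,z)\mapsto(g(y),z)$ permutes $X^2$. By Markov's inequality, (2) implies that
$$\text{for almost all }y\in X,\qquad y,f(y)\in S\quad\text{and}\quad f\approx\tau_{f(y)}\tau_y^{-1}.\tag{3}$$

In particular, every word agrees almost everywhere with a product of two translations. Also, if two words $f$ and $g$ agree on at least half of $X$, then they agree at some $y$ for which (3) holds for both, and so $f\approx g$. Thus agreement on at least half of $X$ is an equivalence relation on words.

Let $V$ be the set of equivalence classes. Composing representatives of length two makes $V$ a finite group. By (2) and the commutativity of $\oplus$, for almost all $(y,z)$ we have
$$fg(y\oplus z)=f(y)\oplus g(z)=gf(y\oplus z).$$
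The map $(y,z)\mapsto(y,y\oplus z)$ permutes the good pairs, so $fg\approx gf$. Hence $V$ is abelian, and we write it additively.

For $a\in\mathbb F^\times$, conjugation by the permutation $z\mapsto az$ takes $\tau_x$ to $\tau_{ax}$. This gives an action of $\mathbb F^\times$ on $V$ by automorphisms. Put $0v=0$, and let $\tau_0$ be the identity. For $a,b\in\mathbb F$ we have $\tau_{ax}\tau_{bx}=\tau_{(a+b)x}$. So $(a+b)v=av+bv$ holds on a generating set of $V$, and hence on all of $V$. Thus $V$ is an $\mathbb F$-vector space.

**Embedding $S$ in $V$.** Send $x\in S$ to the class of $\tau_x$. This map respects scalars. It is injective and avoids $0$, because $x=(x\oplus z)\oplus(-z)$ and $x\oplus z\ne z$ for every good pair $(x,z)$. Identify $S$ with its image.

If $v\in V$ is the class of $f$, then (3) says that $v+y=f(y)\in S$ for almost all $y\in S$. Therefore
$$|S|^2=\sum_{v\in V}|\{y\in S:v+y\in S\}|\ge(1-o(1))|V||S|,$$
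which completes the proof of (i). Taking $f=\tau_x$ shows that $x+z=x\oplus z\in S$ for almost all $z\in S$. This gives (ii). ∎

By (i), $q^{\dim V-n}\to(q-1)\lambda\ge1$. Hence $(q-1)\lambda=q^k$ for an integer $k\ge0$, and eventually
$$\dim V=n+k.$$
This proves the first assertion of Proposition 2. Note that $k$ depends only on $\mathcal M$.

## 5. Every point determines a subspace

From now on we use only the statement of Lemma 4, and not its construction. Inside closures we write $z$ in place of $\varphi(z)$.

Let $A\subseteq E$ have rank at most $2c+5$, and let $v\in V$. A *witness* for $(A,v)$ is a vector $z$ such that
$$z,\ z+v\in S\qquad\text{and}\qquad\varphi(z+v)\in\mathrm{cl}(A,z).$$
Let $U(A)$ be the set of $v\in V$ for which $(A,v)$ has at least $|V|/2$ witnesses. Informally, $U(A)$ consists of the directions that collapse when $A$ is contracted. It depends only on $\mathrm{cl}(A)$ and is monotone in $A$. We write $U(p)$ for $U(\{p\})$.

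**Lemma 5.** *Let $A,B\subseteq E$ have rank at most $2c+5$.*

*(a) For each $v\in V$, either $(A,v)$ has $O(1)$ witnesses or almost every $z\in V$ is a witness.*

*(b) $U(A)$ is a subspace of $V$, and $x\in U(\varphi(x))$ for all $x\in S$.*

*(c) If $A$ and $B$ are skew, then $U(A)\cap U(B)=\{0\}$.*

*(d) $\dim U(A)\le r(A)+c$.*

Part (a) is a self-correction argument in the style of Blum, Luby and Rubinfeld [2].

*Proof.* (a) Suppose that there are at least $q^{r(A)+c+2}$ witnesses. By (F1), there are witnesses $z_1,z_2$ such that $\varphi(z_1),\varphi(z_2)$ are independent in $M/A$. Apply Lemma 4(ii) with $x=z_i+v$ and with $x=-z_i$. For almost all $z$ and for $i=1,2$, we get
$$\varphi(z+v)\in\mathrm{cl}(z_i+v,\ z-z_i)\subseteq\mathrm{cl}(z_i+v,\ z_i,\ z)\subseteq\mathrm{cl}(A,z_i,z).$$
Almost all $z$ also satisfy $\varphi(z)\notin\mathrm{cl}(A,z_1,z_2)$. For these, (F3) gives $\varphi(z+v)\in\mathrm{cl}(A,z)$.

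(b) Clearly $0\in U(A)$. If $z$ is a witness for $(A,v)$ and $a\in\mathbb F^\times$, then $az$ is a witness for $(A,av)$. If $u,v\in U(A)$, then by (a), almost all $z$ satisfy
$$\varphi(z+u+v)\in\mathrm{cl}(A,z+u)\subseteq\mathrm{cl}(A,z).$$
So $U(A)$ is a subspace. The second assertion follows from Lemma 4(ii).

(c) Let $v\in U(A)\cap U(B)$. By (a) and (F3), almost all $z$ satisfy
$$\varphi(z+v)\in\mathrm{cl}(A,z)\cap\mathrm{cl}(B,z)=\{\varphi(z)\}.$$
So $v\in\langle z\rangle$ for almost all $z$, and hence $v=0$.

(d) Suppose that $U(A)$ has a subspace $U'$ of dimension $r(A)+c+1$. Its size is bounded, so by (a) some $z\notin U'$ is a witness for $(A,v)$ for all $v\in U'$ at once. The vectors $z+v$, for $v\in U'$, are pairwise non-proportional. They give $q^{r(A)+c+1}$ distinct points of $\mathrm{cl}(A,z)$, contrary to (F1). ∎

Put $\gamma(A)=\dim U(A)-r(A)$. Call a flat $K$ *saturated* if $r(K)\le2c+3$ and $\gamma(K\cup A)\le\gamma(K)$ whenever $r(A)\le2$.

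Every point $p$ lies in a saturated flat. To see this, start with $K=\{p\}$. As long as some $A$ of rank at most 2 has $\gamma(K\cup A)>\gamma(K)$, replace $K$ by $\mathrm{cl}(K,A)$. After $i$ steps we have $r(K)\le2i+1$ and $\gamma(K)\ge i-1$. By Lemma 5(d), the process stops after at most $c+1$ steps.

If $K$ is saturated, then $\dim U(K)\le3c+3$. If in addition $A$ is skew to $K$ and $r(A)\le2$, then Lemma 5(c) and saturation give
$$\dim U(K)+\dim U(A)\le\dim U(K\cup A)\le\dim U(K)+r(A).\tag{4}$$

**Lemma 6.** *$U(p)\ne\{0\}$ for every $p\in E$.*

*Proof.* Let $K$ be a saturated flat containing $p$. The set $\varphi(S)\setminus K$ has $(1-o(1))N$ points. By (F2), at most $(\frac12+o(1))N$ lines pass through $p$. So at least $N/3$ points $\varphi(z)\notin K$ share their line through $p$ with a different point $\varphi(z')\notin K$.

For each such pair, (4) and Lemma 5(b) give
$$z'\in U(K\cup\{\varphi(z)\})=U(K)+\langle z\rangle.$$
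By Lemma 5(b) and (c), $z'\notin U(K)$. After rescaling $z'$, we therefore have $z'=z+v$ with $0\ne v\in U(K)$. Then $z$ is a witness for $(\{p\},v)$.

There are at most $q^{3c+3}$ choices for $v$. So for some $v\neq0$, the pair $(\{p\},v)$ has at least $N/(3q^{3c+3})$ witnesses. By Lemma 5(a), $v\in U(p)$. ∎

The subspaces $U(p)$, for $p\in E$, are thus nonzero, and they meet pairwise trivially by Lemma 5(c). In particular $N\le[n+k]$, that is, $D(M)\ge0$.

## 6. Holes

Call a point of $P(V)$ a *hole* if it lies in none of the subspaces $U(p)$. The following two lemmas complete the proof of Proposition 2.

**Lemma 7.** *Some $e\in E$ satisfies $D(M/e)\le\min\{D(M),\,C+D(M)/(2q)\}$, with $D(M/e)<D(M)$ if there is a hole.*

*Proof.* Fix a saturated flat $K$, and let $m=\dim U(K)$. Let $H$ be the set of holes outside $U(K)$. No vector of $S$ spans a hole, so $|H|=o(N)$.

For $p\in K$ we have $U(p)\subseteq U(K)$, so $|K|\le[m]\le C$. For $p\notin K$, Lemmas 5(c) and 6 and inequality (4) show that $U(p)$ is a single point of $P(V)$ outside $U(K)$. Hence $N-|K|=[n+k]-[m]-|H|$, or equivalently
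$$D(M)=\big([m]-|K|\big)+|H|.\tag{5}$$

Take $z\in S$ with $e=\varphi(z)\notin K$, so that $U(e)=\langle z\rangle$. We count the lines of $M$ through $e$. Exactly $|K|$ of them meet $K$.

There are $[n+k-1]-[m]$ lines of $P(V)$ through $\langle z\rangle$ that miss $P(U(K))$. Let $b(z)$ be the number of these whose other $q$ points are all holes. Each of the remaining lines has the form $\langle z\rangle+U(p)$ with $p\notin K\cup\{e\}$.

For such a line, $p\notin\mathrm{cl}(K,e)$. Otherwise (4) would give $U(p)\subseteq U(K)+\langle z\rangle$, and the line would meet $P(U(K))$. So $L=\mathrm{cl}(e,p)$ is skew to $K$. By (4), $\dim U(L)\le2$, and hence $U(L)=\langle z\rangle+U(p)$. Distinct remaining lines of $P(V)$ therefore give distinct lines of $M$ through $e$, all skew to $K$. We conclude that
$$\varepsilon(M/e)\ge|K|+[n+k-1]-[m]-b(z),$$
that is,
$$D(M/e)\le\big([m]-|K|\big)+b(z).\tag{6}$$

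If $U(K)$ contains a hole $\langle v\rangle$, then (6) is strict for almost all $z$. Indeed, by Lemma 5(a), almost every $z$ is a witness for $(K,v)$ but is not a witness for $(\{p\},v)$ for any $p\in K$. For such a $z$, the line joining $e$ and $\varphi(z+v)$ lies in $\mathrm{cl}(K,e)$ and contains no point of $K$. It is not skew to $K$ and does not meet $K$, so it was not counted above.

Finally, a line counted by $b(z)$ is determined by two points of $H$, and $\langle z\rangle$ is its only point that is not a hole. So $\sum_z b(z)\le(q-1)|H|^2$. By averaging, we can choose $z$ so that
$$b(z)\le(1+o(1))\frac{|H|^2}{N}\le\frac{|H|}{2q},$$
and so that (6) is strict if $U(K)$ contains a hole. Comparing (5) and (6) proves the lemma. ∎

**Lemma 8.** *If there are no holes, then $M$ is, up to simplification, a $k$-element projection of $P(V)\cong\mathrm{PG}(n+k-1,q)$. Moreover, $D(M)=qd$ for an integer $0\le d\le\frac{q^{2k}-1}{q^2-1}$.*

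*Proof.* For a flat $F$ of $M$, of any rank, let
$$V_F=\{0\}\cup\bigcup_{p\in F}U(p).$$
We claim that $V_F$ is a subspace. It is closed under scalars. Let $u\in U(p)$ and $u'\in U(p')$, where $p,p'\in F$ and $u+u'\ne0$. Since there are no holes, $u+u'\in U(p'')$ for some $p''\in E$. Also $u+u'\in U(\{p,p'\})$. By Lemma 5(c), $p''\in\mathrm{cl}(p,p')\subseteq F$, which proves the claim.

Replace each element $p$ of $M$ by a parallel class consisting of the points of $P(U(p))$. This gives a rank-$n$ matroid on the ground set of $P(V)$ whose simplification is isomorphic to $M$. Its flats are the sets $P(V_F)$, which are flats of $P(V)$. By (Q), it is a $k$-element projection of $P(V)$.

The remaining count follows [6, Lemma 3.1]. First,
$$D(M)=\sum_{p\in E}\big([\dim U(p)]-1\big)$$
is a nonnegative multiple of $q$. Call $p$ *large* if $\dim U(p)\ge2$. Let $F$ be the flat spanned by the large points, and put $t=r(F)$ and $s=\dim V_F$. Then $D(M)=[s]-|F|$.

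For any flat $F'$ and any $p\notin F'$, we have
$$\dim V_{\mathrm{cl}(F',p)}\ge\dim V_{F'}+\dim U(p).$$
Applying this along a basis of $F$ that consists of large points gives $s\ge2t$. This inequality is strict if some $U(p)$ has dimension at least 3, since the basis may be chosen to contain $p$. Extending to a basis of $M$ gives $n+k\ge s+(n-t)$. So $2t\le s\le t+k$, and therefore $s\le2k$.

If $s=2k$, then $t=k$, so every $U(p)$ has dimension at most 2 and $|F|\ge[2k]/(q+1)$. If $s<2k$, then $D(M)\le[2k-1]\le[2k]/q$. In both cases
$$D(M)\le\frac{q}{q+1}[2k]=q\,\frac{q^{2k}-1}{q^2-1}.\qquad∎$$

Let $e$ be the element given by Lemma 7. It satisfies part 1 of Proposition 2. If $D(M/e)=D(M)$, then there are no holes, and Lemma 8 gives part 2. This proves Proposition 2, and with it Theorem 1.
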